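\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\sgn}{\operatorname{sgn}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{A note on depth-two threshold circuits for parity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 68Q06; Secondary 52C17}

\begin{document}

\begin{abstract}
In 1990, Paturi and Saks showed that depth-two threshold circuits for parity with polynomial weights have linear size up to a factor of $\log^2 n$.
We determine the exact order when the output gate is a majority: $\Theta(n)$ gates and $\Theta(n^2)$ wires, whatever the weights in the first layer.
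For an arbitrary output gate and polynomial weights in the first layer, we reduce the factor $\log^2 n$ to $(\log\log n)^3$.
\end{abstract}

\maketitle

\section*{Introduction}

The following question was studied by Paturi and Saks in 1990 \cite{PS}.
{\em How small can a threshold circuit of depth two for parity be?}

Let $Q=\{\pm1\}^n$, and let $\chi(x)=x_1\cdots x_n$ be the parity function.
A \emph{gate} is a function $\sgn\ell$, where $\ell(x)=\langle a,x\rangle-b$ does not vanish on $Q$. The entries of $a$ are its \emph{weights}.
A \emph{depth-two threshold circuit with $k$ gates} is a function
\begin{equation}\label{eq:circuit}
f(x)=w_0+\sum_{i=1}^k w_i\sgn\ell_i(x),\qquad \ell_i(x)=\langle a_i,x\rangle-b_i .
\end{equation}
It \emph{computes parity} if $\chi f>0$ on $Q$. Its \emph{wires} are the pairs $(i,j)$ with $a_{ij}\ne0$.
The output gate, which is not counted, is a \emph{majority} if $w_1,\dots,w_k\in\{\pm1\}$.

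A classical construction (see \cite{Muroga}) uses $n$ gates, $n^2$ wires and a majority output. If $h(x)$ is the number of negative coordinates of $x$, then
\[
\sum_{t=1}^n(-1)^t\sgn\bigl(h(x)-t+\tfrac12\bigr)
\]
takes one value for even $h(x)$ and a smaller value for odd $h(x)$. For small weights, rational approximation shows that this is nearly optimal.

\begin{theorem}[Paturi--Saks \cite{PS}; see also \cite{SRK}]
If all $w_i$ and $a_{ij}$ are integers bounded by a polynomial in $n$, then a depth-two threshold circuit for parity has $\Omega(n/\log^2n)$ gates and $\Omega(n^2/\log^2n)$ wires.
\end{theorem}

\begin{problem}\label{prob}
Does a depth-two threshold circuit for parity need $\Omega(n)$ gates and $\Omega(n^2)$ wires?
\end{problem}

The hyperplanes $\ell_i=0$ of such a circuit slice all edges of the cube, so every lower bound for the slicing problem applies.
O'Neil proved the bound $\Omega(\sqrt n)$ for slicing \cite{ONeil}. Yehuda and Yehudayoff improved it using Bang's plank lemma \cite{YY}. The exponent was raised to $2/3$ by Klein \cite{Klein} and to $13/19$ by Sauermann and Xu \cite{SX1}. The recent preprint \cite{Slice} reaches $8/9$ and announces $1-o(1)$.
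Linear bounds are known under restrictions on the first layer, for example for integer weights bounded by a constant \cite{SX2}.

Our first result, Theorem~\ref{th:majority}, answers Problem~\ref{prob} affirmatively for circuits with a majority output, with no restriction on the first layer.
Our second result, Theorem~\ref{th:general}, allows any output gate. It gives $\Omega(n/(\log\log n)^3)$ gates when the first layer has integer weights of polynomial, or even quasi-polynomial, size.
The bounds on wires are in Corollary~\ref{cor:wires}.
We do not settle Problem~\ref{prob} in full generality, and we prove no new bound for slicing.

\subsection*{Acknowledgments}
The proof loosely resembles the argument in the note of Bakaev and Yehudayoff on the affine plank conjecture \cite{BY}. They compare a plank with a chord of the body instead of with its width, and they choose the Euclidean structure so that this comparison loses little.
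Here the chords are the edges of the cube, and a Euclidean structure is chosen for each plank separately. The role of Bang's lemma \cite{Bang} is played by Lemma~\ref{lem:angle}.

Products of affine functions were applied to plank problems in \cite{OM,GKP}. Testing a majority against a distribution goes back to \cite{HMPST}, and the use of the top Fourier coefficient of parity to \cite{MP}. Products over dyadic scales are Newman's device \cite{Newman}, which also underlies \cite{PS}.

\section*{The lower bound}

For $x\in Q$, let $x^j$ be the vertex obtained by changing the sign of $x_j$. The degree of a function on $Q$ is the degree of its multilinear expansion. A function $g$ of degree less than $n$ satisfies $\sum_{x\in Q}\chi(x)g(x)=0$.

A \emph{plank} is a pair $P=(\ell,s)$, where $\ell(x)=\langle a,x\rangle-b$ and $s>0$. We picture it as the set $\{|\ell|\le s\}$.
Its chord in direction $j$ has length $2s/|a_j|$, and an edge of the cube has length $2$. We say that direction $j$ \emph{crosses} $P$ if the chord is no longer than the edge, that is, if $|a_j|\ge s$.

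Attach to a vertex $x$ the vector $(\ell(x),s)$ in the Euclidean plane. The squared sine of the angle between the vectors attached to $x$ and $x^j$ is
\[
\alpha_P(x,j)=\frac{4s^2a_j^2}{(\ell(x)^2+s^2)(\ell(x^j)^2+s^2)} .
\]
The first lemma says that, for a suitable random vertex, few edges carry a large angle.

\begin{lemma}\label{lem:angle}
Let $P_t=(\ell_t,s_t)$, $t=1,\dots,m$, be planks. Let $\mu$ be the probability distribution on $Q$ proportional to $\prod_t(\ell_t^2+s_t^2)$. Then
\[
\E_{x\sim\mu}\sum_{j=1}^n\Bigl(1-\prod_{t=1}^m\bigl(1-\alpha_{P_t}(x,j)\bigr)\Bigr)\le 4m .
\]
In particular, $\E_{x\sim\mu}\sum_j\max_t\alpha_{P_t}(x,j)\le4m$.
\end{lemma}

\begin{proof}
Let $F(x)=\bigotimes_{t=1}^m(\ell_t(x),s_t)\in\R^{2^m}$. Then $\mu$ is proportional to $\|F\|^2$, and every coordinate of $F$ has degree at most $m$.
Write $F(x)=\sum_{|S|\le m}\hat F(S)\prod_{j\in S}x_j$. By Parseval's identity,
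\begin{equation}\label{eq:parseval}
\sum_{x\in Q}\sum_{j=1}^n\|F(x)-F(x^j)\|^2
=2^n\cdot4\sum_S|S|\,\|\hat F(S)\|^2
\le4m\sum_{x\in Q}\|F(x)\|^2 .
\end{equation}
The distance from $F(x)$ to $F(x^j)$ is at least the distance from $F(x)$ to the line spanned by $F(x^j)$. Cosines multiply under tensor products, so
\[
\|F(x)-F(x^j)\|^2\ge\|F(x)\|^2\Bigl(1-\prod_t\bigl(1-\alpha_{P_t}(x,j)\bigr)\Bigr).
\]
Substitute this into \eqref{eq:parseval}.
\end{proof}

We measure how close a vertex is to the plank $P=(\ell,s)$ by
\[
y_P(x):=\Bigl(\frac{s^2}{\ell(x)^2+s^2}\Bigr)^2\in(0,1].
\]

\begin{lemma}\label{lem:cross}
If direction $j$ crosses $P$, then $\alpha_P(x,j)\ge\frac49\,y_P(x)$ for all $x\in Q$.
\end{lemma}

\begin{proof}
Since $|a_j|\ge s$,
\[
\ell(x^j)^2+s^2\le2\ell(x)^2+8a_j^2+s^2\le\frac{9a_j^2}{s^2}\bigl(\ell(x)^2+s^2\bigr).
\qedhere
\]
\end{proof}

These two lemmas yield a plank theorem for the vertices of the cube.

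\begin{claim}
If $m$ planks cover $Q$, and each of them is crossed by at least $d$ directions, then $m\ge d/36$.
\end{claim}

\begin{proof}
Every vertex $x$ lies in some plank $P$, and then $y_P(x)\ge\frac14$. Hence $\alpha_P(x,j)\ge\frac19$ for at least $d$ directions $j$. Lemma~\ref{lem:angle} gives $d/9\le4m$.
\end{proof}

To pass from planks to circuits, we surround each gate by a plank that half of the directions cross. Away from this plank the gate is close to a function of degree well below $n$.

\begin{lemma}\label{lem:approx}
Let $n\ge24$, and let $\sgn\ell$ be a gate with non-zero weights $a_1,\dots,a_n$. Let $B$ be a set of $\lceil n/2\rceil$ coordinates with the largest $|a_j|$. Put $s=\min_{j\in B}|a_j|$ and $P=(\ell,s)$.
Then there is a function $g:Q\to\R$ of degree at most $\lceil n/2\rceil+n/4$ such that
\[
|\sgn\ell(x)-g(x)|\le C\,y_P(x)\qquad\text{for all }x\in Q,
\]
where $C=2\cdot10^8$.
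\end{lemma}

We postpone the proof of this lemma and first derive the lower bound.

\begin{theorem}\label{th:majority}
If a circuit \eqref{eq:circuit} satisfies $|w_1|,\dots,|w_k|\le1$ and $\chi f\ge1$ on $Q$, then
\[
k\ge10^{-10}\,n .
\]
In particular, this holds for every circuit with a majority output that computes parity.
\end{theorem}

\begin{proof}
For a majority output, $f-w_0$ takes values in $k+2\mathbb Z$. So $w_0$ can be replaced by an element of $k+1+2\mathbb Z$ without changing the sign of $f$, and then $\chi f\ge1$. It remains to prove the first statement.

We have $k\ge1$, and we may assume that $k\le n/64$; thus $n\ge64$. A small perturbation makes all $a_{ij}$ non-zero and changes no gate. Let $B_i$, $P_i=(\ell_i,s_i)$ and $g_i$ be given by Lemma~\ref{lem:approx} for the $i$-th gate. Put
\[
y_i=y_{P_i},\qquad Y=\sum_{i=1}^k y_i,\qquad Z_j=\sum_{i:\ j\in B_i}y_i .
\]

Apply Lemma~\ref{lem:angle} to the list in which each $P_i$ appears twice. So $m=2k$, and $\mu$ is proportional to $\prod_i(\ell_i^2+s_i^2)^2$.
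Every $j\in B_i$ crosses $P_i$. By Lemma~\ref{lem:cross}, the $j$-th summand in Lemma~\ref{lem:angle} is at least
\[
1-e^{-8Z_j/9}\ge\tfrac12\min\{1,Z_j\}\ge\frac{Z_j}{2Y}\min\{1,Y\},
\]
where the last step uses $Z_j\le Y$. As $\sum_jZ_j\ge nY/2$, we obtain
\begin{equation}\label{eq:eta}
\eta:=\E_\mu\min\{1,Y\}\le\frac{32k}{n}.
\end{equation}

The bound \eqref{eq:eta} does not control $\E_\mu Y$, because many planks may be close to the same vertex. We damp such vertices by the factor
\[
\rho:=\prod_{i=1}^k(1-y_i)\ge0 .
\]
It satisfies
\begin{equation}\label{eq:rho}
\rho\ge1-\min\{1,Y\}\qquad\text{and}\qquad\rho Y\le Ye^{-Y}\le\min\{1,Y\}.
\end{equation}
The damped weight is still a polynomial: $\rho\mu$ is proportional to
\[
\prod_{i=1}^k\bigl((\ell_i^2+s_i^2)^2-s_i^4\bigr),
\]
which has degree at most $4k$. Since $4k+\lceil n/2\rceil+n/4<n$, it follows that
\[
\E_\mu[\rho\chi]=0\qquad\text{and}\qquad\E_\mu[\rho\chi g_i]=0\quad\text{for all }i .
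\]
Therefore, by \eqref{eq:rho} and Lemma~\ref{lem:approx},
\[
1-\eta\le\E_\mu\rho\le\E_\mu[\rho\chi f]
=\sum_{i=1}^kw_i\,\E_\mu\bigl[\rho\chi(\sgn\ell_i-g_i)\bigr]
\le C\,\E_\mu[\rho Y]\le C\eta .
\]
So $\eta\ge1/(C+1)$, and \eqref{eq:eta} gives $k\ge n/(32(C+1))\ge10^{-10}n$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:approx}]
We use a Jackson-type kernel. Let $r$ be the largest odd integer not exceeding $n/24$; then $r\ge n/72$. Let $T_r$ be the Chebyshev polynomial of degree $r$. It is odd, and $|T_r(u)|=|\sin(r\arcsin u)|$ on $[-1,1]$. Put
\[
K(u)=\Bigl(\frac{T_r(u)}{u}\Bigr)^6,\qquad
p(u)=\frac{\int_0^uK}{\int_0^1K}.
\]
Then $p$ is an odd increasing polynomial of degree $6r-5\le n/4$, and $p(1)=1$.

For $0\le u\le1/r$ we have $ru\le r\arcsin u\le\pi/2$, so $|T_r(u)|\ge2ru/\pi$. Hence
\[
\int_0^1K\ge(2/\pi)^6r^5\ge r^5/16 .
\]
For $0<u\le1$ we also have $\int_u^1K\le1/(5u^5)$. Thus
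\begin{equation}\label{eq:jackson}
|\sgn u-p(u)|\le\min\Bigl\{1,\frac{4}{(r|u|)^5}\Bigr\}\qquad\text{for }0<|u|\le1 .
\end{equation}

Let $c(x)=\sum_{j\in B}a_jx_j-b$. The weights outside $B$ are at most $s$ in absolute value, so $|\ell(x)-c(x)|\le ns/2$. Define
\[
g(x)=
\begin{cases}
\sgn c(x)&\text{if }|c(x)|>ns/2,\\
p\bigl(\ell(x)/(ns)\bigr)&\text{otherwise.}
\end{cases}
\]
Once the coordinates in $B$ are fixed, $g$ has degree at most $n/4$ in the others. So the degree of $g$ is at most $|B|+n/4$.

In the first case $g(x)=\sgn\ell(x)$. In the second case $|\ell(x)|\le ns$. With $t=|\ell(x)|/s$, the bound \eqref{eq:jackson} gives
\[
|\sgn\ell(x)-g(x)|\le\min\{1,\,4(72/t)^5\}.
\]
Recall that $y_P(x)=(1+t^2)^{-2}$. If $t\le100$, then $(1+t^2)^2\le C$. If $t>100$, then $4(72/t)^5(1+t^2)^2\le8\cdot72^5/t\le C$.
\end{proof}

\begin{remark}
Theorem~\ref{th:majority} is sharp up to the constant, by the construction in the introduction.
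It is essential that the distribution $\rho\mu$ depends on the circuit. For odd $n$, the average of $\chi(a)\sgn\langle a,x\rangle$ over $a\in Q$ equals $\gamma\chi(x)$, where $|\gamma|$ is of order $n^{-1/2}$. So under any fixed distribution some gate has correlation $\Omega(n^{-1/2})$ with parity.
\end{remark}

\section*{Arbitrary output weights}

When the $w_i$ are unrestricted, an approximation is no longer enough, and we need exact cancellation. We look for a face of the cube on which every gate ignores one of the free variables.

The \emph{scales} of a gate are the numbers $2^{\lfloor\log_2|a_j|\rfloor}$ with $a_j\neq0$. A gate with integer weights bounded by $W$ has at most $1+\log_2W$ scales.
One plank for each scale of each gate would cost a factor of $\log W$. A few randomly chosen variables reduce the number of gates that need all these planks.

\begin{theorem}\label{th:general}
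Suppose that a circuit \eqref{eq:circuit} computes parity and that each gate has at most $V$ scales. If $q\ge4$ is an integer with $(q/4)^q\ge V$, then
\[
k\ge\frac{n}{1000\,q^3}.
\]
In particular, if the $a_{ij}$ are integers bounded by $2^{(\log n)^{O(1)}}$, then $k=\Omega\bigl(n/(\log\log n)^3\bigr)$.
\end{theorem}

\begin{proof}
The second statement follows by taking $q=\max\{8,\lceil\log_2V\rceil\}$. For the first, suppose that $k<n/(1000q^3)$. Since $k\ge1$, we have $n\ge2q^2$.

Let $B_i$ be a set of $\lceil n/q\rceil\le2n/q$ coordinates with the largest $|a_{ij}|$, and put $r_i=\min_{j\in B_i}|a_{ij}|$.
Given a set $T$ of $q$ coordinates, call gate $i$ \emph{special} if $T\subseteq B_i$, and \emph{ordinary} otherwise. We define two kinds of planks on the cube $Q'=\{\pm1\}^{[n]\setminus T}$.
\begin{enumerate}
\item For each ordinary gate $i$ with $r_i>0$ and each $\sigma\in\{\pm1\}^{T\cap B_i}$, substitute into $\ell_i$ the values $\sigma$ on $T\cap B_i$ and zeros on $T\setminus B_i$. Pair the resulting function with $s=qr_i$.
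\item For each special gate $i$ and each $\sigma\in\{\pm1\}^T$, substitute $\sigma$ into $\ell_i$. Pair the resulting function with each scale $s$ of the gate.
\end{enumerate}

For a uniformly random $T$,
\[
\E\,2^{|T\cap B_i|}=\sum_{t=0}^q\binom qt\frac{\binom{|B_i|}t}{\binom nt}\le\Bigl(1+\frac2q\Bigr)^q<8
\quad\text{and}\quad
\Pr[T\subseteq B_i]\le\Bigl(\frac2q\Bigr)^q .
\]
So the expected number of planks is at most $k\bigl(8+V(4/q)^q\bigr)\le9k$. Fix a set $T$ with at most $9k$ planks. By Lemma~\ref{lem:angle}, there is $x\in Q'$ with
\begin{equation}\label{eq:good}
\sum_{j\notin T}\max_P\alpha_P(x,j)\le36k<\frac{n}{24q^3}.
\end{equation}
Since $(n-q)/10\ge n/(24q^3)$, we can fix a direction $j\notin T$ such that
\begin{equation}\label{eq:direction}
\alpha_P(x,j)<\tfrac1{10}\qquad\text{for every plank }P .
\end{equation}
Let $\Phi$ be the face of $Q$ whose free coordinates are $T\cup\{j\}$ and whose other coordinates agree with $x$. We show that on $\Phi$ every gate ignores a free coordinate.

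Let gate $i$ be ordinary, so that $T\setminus B_i$ is non-empty. If $r_i=0$, then its weights on $T\setminus B_i$ vanish, and we are done. Otherwise let $P=(\ell,s)$ be one of its planks.
If $|\ell(x)|\le2s$, then every $h\in B_i\setminus T$ satisfies
\[
\alpha_P(x,h)\ge\frac{4s^2a_{ih}^2}{5s^2\,(9s^2+8a_{ih}^2)}\ge\frac4{45q^2+40}\ge\frac1{12q^2},
\]
because $|a_{ih}|\ge s/q$ and $q\ge4$. There are at least $n/q-q\ge n/(2q)$ such directions $h$, which contradicts \eqref{eq:good}. Hence $|\ell(x)|>2s$.

If now $|\ell(x^j)|\le s$, then the angle between $(\ell(x),s)$ and $(\ell(x^j),s)$ lies between $\arctan2-\pi/4=\arctan\frac13$ and $3\pi/4$. Its squared sine is at least $\frac1{10}$, which contradicts \eqref{eq:direction}.
So both $|\ell(x)|$ and $|\ell(x^j)|$ exceed $s$, for every plank of the gate. The coordinates in $T\setminus B_i$ contribute at most $qr_i=s$ to $\ell_i$ in absolute value. Therefore the gate ignores them on $\Phi$.

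Let gate $i$ be special, and suppose that it depends on coordinate $j$ on $\Phi$. Then for some $\sigma$ the corresponding function $\ell$ has opposite signs at $x$ and $x^j$. Put $a=|a_{ij}|$, so that $|\ell(x)|+|\ell(x^j)|=2a$, and let $s$ be the scale with $s\le a<2s$. Then
\[
(\ell(x)^2+s^2)(\ell(x^j)^2+s^2)\le a^4+4a^2s^2+s^4\le9a^2s^2 .
\]
So the plank $P=(\ell,s)$ has $\alpha_P(x,j)\ge\frac49$, which contradicts \eqref{eq:direction}. Therefore the gate ignores coordinate $j$ on $\Phi$.

It follows that $\sum_{z\in\Phi}\chi(z)\sgn\ell_i(z)=0$ for every $i$. Also $\sum_{z\in\Phi}\chi(z)=0$. Hence $\sum_{z\in\Phi}\chi(z)f(z)=0$, which is impossible because $\chi f>0$.
\end{proof}

The step from gates to wires is due to Paturi and Saks \cite{PS}. We repeat it to check that it preserves our hypotheses.

\begin{corollary}\label{cor:wires}
A depth-two threshold circuit for parity has $\Omega(n^2)$ wires if its output gate is a majority. It has $\Omega\bigl(n^2/(\log\log n)^3\bigr)$ wires if the $a_{ij}$ are integers bounded by $2^{(\log n)^{O(1)}}$.
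\end{corollary}

\begin{proof}
Fix a coordinate $j$, and let $k_j$ be the number of gates with $a_{ij}\ne0$. All other gates cancel in
\[
f'=\tfrac12\bigl(f|_{x_j=1}-f|_{x_j=-1}\bigr).
\]
So $f'$ is a circuit with $2k_j$ gates that computes the parity of the remaining $n-1$ variables. Its first-layer weights are among those of $f$, and its output weights are $\pm w_i/2$. If $|f|\ge1$ on $Q$, then $|f'|\ge1$ as well. Apply Theorem~\ref{th:majority} or Theorem~\ref{th:general} to $f'$, and sum over $j$.
\end{proof}

\begin{remark}
The loss in Theorem~\ref{th:general} comes from avoiding the planks of the ordinary gates on a whole face of dimension $q+1$. Some loss is unavoidable for this method: about $n/q$ parallel hyperplanes $x_1+\dots+x_n=b$ cut every such face. We do not know how to remove the loss, so Problem~\ref{prob} remains open when the output weights are large.
\end{remark}

\end{document}
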